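# The classification of dual reflection groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a noetherian Artin–Schelter regular domain, generated in degree one and graded by a finite group $G$. We determine, in every dimension, exactly when the identity component $A_e$ is Artin–Schelter regular. Every such grading comes from a finite involutive set-theoretic solution of the Yang–Baxter equation. The groups that occur are exactly those acting simply transitively on a Cartesian product of directed cycles; in particular, they are solvable. This extends the Buzaglo–Rogalski classification from dimension three to all dimensions, proves their binomial conjecture for all noetherian algebras, and gives a converse to a recent construction of Crawford.

## 1. Introduction

The field $k$ is algebraically closed, of any characteristic. A connected graded algebra $A$ is *Artin–Schelter (AS) regular* if it has finite GK-dimension and finite global dimension $D$, and on each side $\operatorname{Ext}^i_A(k,A)$ is zero for $i\ne D$ and one-dimensional for $i=D$. We work in the standard setting of [KKZ2, Definition 0.1] and [GKMV].

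> **(H)** $A$ is a noetherian AS regular domain generated in degree one. It has a grading $A=\bigoplus_{g\in G}A_g$ by a finite group $G$. This grading refines the $\mathbb N$-grading and is faithful, meaning that its support generates $G$.

If $A_e$ is AS regular, then $G$ is called a *dual reflection group* for $A$. Determining when this happens is the Shephard–Todd–Chevalley problem for the Hopf algebra $(kG)^*$.

### 1.1. Previous results

* Kirkman, Kuzmanovich and Zhang [KKZ2] found necessary conditions. Each $A_g$ is free of rank one over $A_e$, and the ratio of Hilbert series $H_A/H_{A_e}$ is a product of cyclotomic polynomials. They also showed that the dihedral group of order $8$ occurs.
* Crawford [Cr1] classified the nonabelian dual reflection groups in dimension two. Goetz, Kirkman, Moore and Vashaw [GKMV] found two groups of order $16$ in dimension four, and noted that no further dihedral example was known.
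* Buzaglo and Rogalski [BR, Theorem 1.2] classified the nonabelian dual reflection groups in dimension three. They conjectured that $A$ has binomial relations whenever $A_e$ is AS regular and has no elements of degree one [BR, Conjecture 1.4]. They proved this for nonabelian gradings in dimension three.
* Crawford [Cr2] then showed that each finite nondegenerate involutive solution of the Yang–Baxter equation gives an infinite family of dual reflection groups. These are the finite quotients of its structure group introduced in [CG, De]. Bhatoy [Bh] studied the cocycle twists of the corresponding four-generator algebras.

To my knowledge, no classification was known above dimension three, and no converse to [Cr2] was known.

### 1.2. New results

Put
$$A_{g,i}=A_g\cap A_i,\qquad U=A_{e,1},\qquad X=\{g\in G\setminus\{e\}: A_{g,1}\neq0\}.$$
The Cayley digraph $\operatorname{Cay}(G,X)$ has arcs $g\to gx$ for $x\in X$. Let $\ell(g)$ be the least length of a positive word in $X$ representing $g$. A *directed torus* is a Cartesian product of finitely many directed cycles, each of length at least $2$.

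Finite nondegenerate involutive solutions of the Yang–Baxter equation are equivalent to finite *cycle sets* [Ru]. A cycle set $(X,*)$ has the structure monoid
$$M(X)=\langle X\mid x(x*y)=y(y*x)\ \ (x,y\in X)\rangle .$$
Each *admissible weight* $\mathbf d=(d_x)_{x\in X}$ gives a quotient group $W(X,\mathbf d)$ of $M(X)$, of order $\prod_x d_x$. These notions are defined in §2. We write $k^\alpha M(X)$ for the monoid algebra twisted by a normalized $2$-cocycle $\alpha$. It is naturally graded by $W(X,\mathbf d)$.

**Theorem A.** *Under* (H), *the following are equivalent.*

**(a)** *$A_e$ is AS regular.*

**(b)** *$\operatorname{Cay}(G,X)$ is a directed torus, $\dim A_{g,\ell(g)}=1$ whenever $\ell(g)\le 2$, and $A_{x,1}U=UA_{x,1}$ for all $x\in X$.*

**(c)** *$X$ has a cycle set structure and an admissible weight $\mathbf d$ such that the identity map of $X$ induces $W(X,\mathbf d)\cong G$. For each $x\in X$ we have $A_{x,1}=kf_x$ with $f_xU=Uf_x$. For some $\alpha$, the map $x\mapsto f_x$ extends to an isomorphism from $k^\alpha M(X)$ onto a subalgebra $S\subseteq A$.*

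*When these hold, $S_e$ is a skew polynomial ring on generators of degrees $d_x$, the multiplication map $S\otimes_{S_e}A_e\to A$ is bijective, and*
$$H_A(t)/H_{A_e}(t)=\prod_{x\in X}(1+t+\dots+t^{d_x-1}).$$

Condition (b) involves only the group and the quadratic relations of $A$.

**Theorem B.** *Let $A$ be a noetherian AS regular algebra generated in degree one, not assumed to be a domain. Suppose $A$ is faithfully graded by a finite group $G$, refining the $\mathbb N$-grading, and that $A_{e,1}=0$. Then $A_e$ is AS regular if and only if*
$$(A,G)\cong\big(k^\alpha M(X),\,W(X,\mathbf d)\big)$$
*for some finite cycle set $X$, admissible weight $\mathbf d$ and cocycle $\alpha$. In that case $A$ is Koszul, $A_e$ is a skew polynomial ring, and $A$ is presented by $n=\operatorname{gldim}A$ generators that are $G$-homogeneous, with $\binom n2$ quadratic binomial relations.*

This proves the Buzaglo–Rogalski conjecture for noetherian algebras, in a stronger form. The noetherian hypothesis is part of the original definition of a dual reflection group but is not written in [BR]; see Remark 5.2.

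**Theorem C.**

1. *A finite group is a dual reflection group if and only if it is isomorphic to some $W(X,\mathbf d)$. Equivalently, it acts by automorphisms on a directed torus, simply transitively on vertices. It occurs in global dimension $D$ if and only if one can take $|X|\le D$.*
2. *A finite group embeds in a dual reflection group if and only if it is solvable.*
3. *The dihedral group of order $2m$, $m\ge3$, is a dual reflection group if and only if $m=4$.*

The groups in the main theorem of [Cr2] are the $W(X,\mathbf d)$ with $\mathbf d$ constant, and allowing nonconstant weights is a routine extension. The main new content is the implication (a)⇒(c). Starting from regularity alone, we construct least common right multiples of the generators $f_x$ and read off a cycle set from them. The link between such multiples and the Yang–Baxter equation is familiar from Garside theory [Ch, De].

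## 2. Cycle sets and directed tori

A *cycle set* is a set $X$, here always finite, with an operation $*$ such that each map $y\mapsto x*y$ is bijective and
$$(x*y)*(x*w)=(y*x)*(y*w)\qquad(x,y,w\in X).$$
This identity says that the formula $\lambda_x^{-1}(y)=x*y$ defines a homomorphism $\lambda:M(X)\to\operatorname{Sym}(X)$. Let $\delta_x$ $(x\in X)$ be the standard basis of $\mathbb N^X$, and let $\operatorname{Sym}(X)$ permute it.

We use the following theorem of Gateva-Ivanova and Van den Bergh ([GV, Theorem 1.4 and Corollary 1.5]; see also [Cr2, Theorem 1.1]).

> **(GV)** Every algebra $k^\alpha M(X)$ is a noetherian Koszul AS regular domain of global dimension $|X|$.

The next lemma is the well-known *$I$-structure* [GV, ESS, De].

**Lemma 2.1.** *There is a bijection $\mathbb N^X\to M(X)$, $v\mapsto[v]$, such that $[\delta_x]=x$, the element $[v]$ has length $\sum_x v_x$, and, writing $\lambda_v=\lambda_{[v]}$,*
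$$[v][w]=[v+\lambda_v(w)].\tag{1}$$

*Proof.* Send a word $x_1\cdots x_r$ to $(y_1,\dots,y_r)$, where $y_i=\lambda_{x_1\cdots x_{i-1}}(x_i)$. This is a bijection of $X^r$. Applying a defining relation in positions $i,i+1$ corresponds exactly to interchanging $y_i$ and $y_{i+1}$. So $x_1\cdots x_r\mapsto\sum_i\delta_{y_i}$ induces a bijection $M(X)\to\mathbb N^X$. Its inverse has the stated properties. ∎

Given integers $d_x\geq 2$, let $\mathbb T_{\mathbf d}=\prod_x\mathbb Z/d_x$ be the directed torus with arcs $v\to v+\delta_x$. For $g\in\mathbb T_{\mathbf d}$, let $\bar g\in\mathbb N^X$ be the representative with $0\le \bar g_x<d_x$.

Put $\zeta_x=[d_x\delta_x]$. We call $\mathbf d$ *admissible* if
$$d_{x*y}=d_y\quad\text{and}\quad\lambda_{\zeta_x}=\mathrm{id}\qquad\text{for all }x,y\in X.$$
In that case $\zeta_x[v]=[v+d_x\delta_x]$, so $\lambda_v$ depends only on $v$ modulo $\mathbf d$. Hence $v\circ w=v+\lambda_v(w)$ makes $\mathbb T_{\mathbf d}$ a quotient monoid of $M(X)$. It is finite and left cancellative, so it is a group. This group is
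$$W(X,\mathbf d)=\langle X\mid x(x*y)=y(y*x),\ \ \zeta_x=1\rangle .$$

By (1), the elements of $M(X)$ mapping to the identity form the free commutative monoid $M_e$ on the $\zeta_x$. The set of elements mapping to $g$ is
$$M_g=[\bar g]M_e=M_e[\bar g].\tag{2}$$
Since $v\circ\delta_x=v+\delta_{\lambda_v(x)}$, the Cayley digraph of $W(X,\mathbf d)$ with respect to $X$ is $\mathbb T_{\mathbf d}$. Computing directed distances gives
$$\ell(h^{-1}g)=\sum_x\big(\overline{g-h}\big)_x .\tag{3}$$

**Lemma 2.2.** *Suppose $\operatorname{Cay}(G,X)$ is a directed torus. Then $X$ has a cycle set structure and an admissible weight $\mathbf d$ such that the identity map of $X$ induces $W(X,\mathbf d)\cong G$.*

*Proof.* Identify $G$ with $\mathbb T_{\mathbf d}$ so that $e=0$ and each $x\in X$ is $\delta_x$. Let $\psi$ be an automorphism of the digraph. Define permutations $\tau_v$ of $X$ by $\psi(v+\delta_x)=\psi(v)+\delta_{\tau_v(x)}$.

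For $x\ne y$, the only common out-neighbour of $v+\delta_x$ and $v+\delta_y$ different from $v$ is $v+\delta_x+\delta_y$. Hence $\tau_{v+\delta_x}(y)=\tau_v(y)$ for all $y\neq x$, and then also for $y=x$. So $\tau_v=\tau$ is independent of $v$. It follows that $d_{\tau(x)}=d_x$ and $\psi(v)=\psi(0)+\tau(v)$.

Applying this to left multiplications, we get $gh=g+\sigma_g(h)$ for a homomorphism $\sigma:G\to\operatorname{Sym}(X)$ whose image preserves $\mathbf d$. Put $x*y=\sigma_x^{-1}(y)$. In $G$ we have
$$x(x*y)=\delta_x+\delta_y=y(y*x),$$
and applying $\sigma$ gives the cycle set identity. The resulting map $M(X)\to G$ intertwines $\lambda$ and $\sigma$. By induction on length it sends $[v]$ to $v\bmod\mathbf d$. Thus $\lambda_{\zeta_x}=\sigma_e=\mathrm{id}$, and $G=W(X,\mathbf d)$. ∎

## 3. Ring-theoretic preliminaries

Write $B=A_e$. The word "homogeneous" refers to the $\mathbb N$-grading, and $a\doteq b$ means $a\in k^\times b$. Modules are right modules unless stated otherwise.

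Hilbert series of finitely generated graded modules converge for $0<t<1$, since the GK-dimension is finite. Such an $A$-module $N$ has a finite resolution by finitely generated graded free modules, so $H_N/H_A\in\mathbb Z[t^{\pm1}]$.

The first two lemmas are essentially known (compare [KKZ1, Lemma 1.10] and [KKZ2, Theorem 3.5]). We include proofs valid in any characteristic.

**Lemma 3.1.** *Let $A$ be as in* (H), *but not necessarily a domain. Then $B$ is noetherian and $A$ is finitely generated over $B$ on each side. If $B$ is AS regular, then a finitely generated graded left or right $A$-module is free over $A$ if and only if it is free over $B$.*

*Proof.* A right $B$-submodule $L\subseteq A_g$ satisfies $LA\cap A_g=L$, so $A_g$ is a noetherian $B$-module. The same holds on the left.

Suppose $B$ is AS regular, and let $D_A,D_B$ be the global dimensions. For a finitely generated graded $A$-module $N\ne0$, put
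$$\operatorname{depth}_AN=\min\{i:\operatorname{Ext}_A^i(k,N)\ne0\}.$$
The dual of the minimal resolution of $k_A$ is a resolution of ${}_Ak$, so $\operatorname{Ext}^i_A(k,N)\cong\operatorname{Tor}^A_{D_A-i}(N,k)$ up to shift. Thus $\operatorname{depth}_AN\le D_A$, with equality exactly when $N$ is free. The same holds over $B$. It suffices to prove that the two depths agree and that $D_A=D_B$.

For a finite-dimensional graded $B$-module $L$ there is a spectral sequence
$$\operatorname{Ext}_A^p(\operatorname{Tor}^B_q(L,A),N)\Rightarrow\operatorname{Ext}_B^{p+q}(L,N),\tag{4}$$
in which the Tor modules are finite-dimensional. Take $L=k$ and $s=\operatorname{depth}_AN$. The terms with $p<s$ vanish. So $\operatorname{Ext}_B^i(k,N)=0$ for $i<s$, and
$$\operatorname{Ext}_B^s(k,N)\cong\operatorname{Ext}_A^s(A/B_+A,N)\supseteq\operatorname{Ext}_A^s(k,N)\neq0.$$
Hence the depths agree. Taking $N=A$ gives $D_A\le D_B$.

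Suppose $q=D_B-D_A>0$. For $N=A$ and $L=B/B_{\ge j}$ with $j\geq1$, (4) gives
$$\operatorname{Ext}_B^{D_B}(L,A)\cong\operatorname{Ext}_A^{D_A}(\operatorname{Tor}_q^B(L,A),A).$$
The space $\operatorname{Tor}^B_q(L,A)$ embeds in $\operatorname{Tor}^B_{q-1}(B_{\ge j},A)$, so it lives in degrees $\ge j$. The right side therefore lives in degrees $\le c-j$, for a constant $c$. But the left side contains $\operatorname{Ext}_B^{D_B}(L,B)\supseteq\operatorname{Ext}_B^{D_B}(k,B)$, which is nonzero in a degree independent of $j$. This is a contradiction for large $j$. ∎

**Lemma 3.2.** *Under* (H), *$B$ is AS regular if and only if there are homogeneous elements $f_g$ with $A_g=f_gB=Bf_g$ for all $g\in G$.*

*Proof.* The support of the grading is a submonoid generating the finite group $G$, so every $A_g$ is nonzero.

If $B$ is AS regular, then by Lemma 3.1 each $A_g$ is graded projective, hence free, on each side. Multiplication by a nonzero element of $A_{g^{-1}}$ embeds $A_g$ in the noetherian domain $B$, so the rank is one. An element spanning its lowest degree part generates it on both sides.

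Conversely, suppose the $f_g$ exist. Then $A$ is $B$-free of rank $|G|$ on each side. A finite $A$-free resolution of $k$ is $B$-free, so $B$ has finite global dimension. The space $\operatorname{Ext}^i_B(k,A)\cong\operatorname{Ext}^i_A(A/B_+A,A)$ vanishes for $i\ne D_A$ and has dimension $|G|$ for $i=D_A$. It is a sum of $|G|$ shifted copies of $\operatorname{Ext}^i_B(k,B)$. The same holds on the left, and $B\subseteq A$ has finite GK-dimension. So $B$ is AS regular. ∎

**Lemma 3.3.** *In a connected graded noetherian domain $B$, any two nonzero homogeneous normal elements $a,b$ satisfy $ab\doteq ba$.*

*Proof.* Let $Q$ be the quotient division ring of $B$, and choose $j$ such that $F=B_{\le j}$ generates $B$. A nonzero $c\in B_i$ is normal if and only if $\dim(cF+Fc)\le\dim F$. So the normal elements of degree $i$ form a closed subvariety of $\mathbb P(B_i)$.

For such $c$, put $\sigma_c(y)=cyc^{-1}$. If $y\in F$, then $\sigma_c(y)$ is the unique solution $y'\in F$ of the linear equation $y'c=cy$. By Cramer's rule, $c\mapsto\sigma_c|_F$ is a morphism from a projective variety to the affine space $\operatorname{End}_k(F)$. Its image is therefore finite. So for each $i$, only finitely many of the vector spaces
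$$V_{i,\sigma}=\{c\in B_i: cy=\sigma(y)c\text{ for all }y\in B\},\qquad\sigma\in\operatorname{Aut}(B),$$
are nonzero.

The group $H\le Q^\times$ generated by $a$, $b$ and $k^\times$ permutes these spaces by conjugation. Let $H_0$ be the finite-index subgroup stabilizing both the space containing $a$ and the space containing $b$. Let $V$ be either of these two spaces, and let $h\in H_0$.

Conjugation by $h$ has an eigenvector $c_0\in V$, say $hc_0h^{-1}=\mu c_0$. For any $c\in V$, the element $c_0^{-1}c$ centralizes $B$, hence $Q$. Therefore $hch^{-1}=\mu c$. Thus $H_0/k^\times$ is central in $H/k^\times$.

By Schur's theorem, a group whose centre has finite index has finite commutator subgroup. So $u=aba^{-1}b^{-1}$ has a positive power in $k^\times$. Then $k[u]$ is a finite-dimensional domain over $k$, and $u\in k$. ∎

## 4. From a regular identity component to a cycle set

Throughout this section, assume (H) and that $B=A_e$ is AS regular. Choose the $f_g$ as in Lemma 3.2, with $f_e=1$. For $x\in X$ we then have $A_{x,1}=kf_x$ and $f_xU=Uf_x$.

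The algebra $A$ is generated by $U\subseteq B$ and the $f_x$, and each $f_x$ normalizes $B$. Hence $A_g=\sum f_{x_1}\cdots f_{x_r}B$, summed over the words in $X$ with $x_1\cdots x_r=g$. Consequently
$$\deg f_g=\ell(g),\qquad f_g\doteq f_{x_1}\cdots f_{x_r}\ \text{ for every shortest word }x_1\cdots x_r\text{ representing }g.\tag{5}$$
In particular, $H_A=H_B\sum_gt^{\ell(g)}$.

Let $\mathcal N$ be the monoid of nonzero homogeneous normal elements of $B$. Its elements commute up to scalars by Lemma 3.3. An *atom* is an element of $\mathcal N$ of positive degree that is not a product of two elements of $\mathcal N$ of positive degree.

In the quotient division ring of $A$, the nonzero elements $q$ with $qBq^{-1}=B$ form a group containing $\mathcal N$ and all the $f_g$. This gives three facts that we use freely.

* We have $f_gf_h=cf_{gh}$ for some $c\in\mathcal N$.
* Conjugation by $f_g^{\pm1}$ preserves $\mathcal N$, degrees and atoms.
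* If an atom $z$ lies in $cB$, where $c\in\mathcal N$, then $c\doteq1$ or $c\doteq z$.

For $x\in X$ define
$$z_x=f_xf_{x^{-1}}\in\mathcal N,\qquad d_x=\deg z_x=1+\ell(x^{-1})\ge2.$$
Then
$$f_xA\cap B=f_xA_{x^{-1}}=z_xB.\tag{6}$$

**Lemma 4.1.** *Suppose $c_g\in\mathcal N$ for $g\in G$, and $J=\bigoplus_gc_gA_g$ is a right ideal of $A$. Then $J=aA$ for an element $a$ that is homogeneous for both gradings, and*
$$|G|\deg a=\sum_g\deg c_g.$$

*Proof.* The module $J$ is $B$-free of rank $|G|$. By Lemma 3.1 it is $A$-free, necessarily of rank one. Its generator spans its lowest degree part, so we may take $a=c_gf_g$ for some $g$. Comparing Hilbert series gives
$$t^{\deg a}\sum_g t^{\ell(g)}=\sum_gt^{\deg c_g+\ell(g)}.$$
Now differentiate at $t=1$. ∎

The next lemma uses integrality of multiplicities, a technique from [ATV2].

**Lemma 4.2.** *Each $z_x$ is an atom.*

*Proof.* Let $E=A/f_xA$, so that $H_E=(1-t)H_A$. For a graded $A$-submodule $N\subseteq E$, write $H_N=p(t)H_A$ with $p\in\mathbb Z[t]$. Since $0\le p(t)\le1-t$ on $(0,1)$, we have $p(1)=0$. Therefore
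$$\rho(N):=\lim_{t\to1^-}H_N(t)/H_E(t)=-p'(1)$$
is an integer.

Since $Bf_x=f_xB$, the module $E$ is a $(B,A)$-bimodule, and $z_xE=0$. Suppose $z_x=ab$ with $a,b\in\mathcal N$ of positive degree. Left multiplication by $a$ induces a surjection $E/bE\to aE$. Hence
$$\rho(aE)+\rho(bE)\le1.$$

By (6), $aE$ contains $aB/z_xB$, whose Hilbert series is $(t^{\deg a}-t^{d_x})H_B$. Since $H_A/H_B\to|G|$ as $t\to1$, we get
$$\rho(aE)\ge\frac{d_x-\deg a}{|G|}>0.$$
As $z_x\in Bb=bB$, the same argument gives $\rho(bE)>0$. Two positive integers cannot have sum at most $1$. ∎

**Lemma 4.3.** *Let $x,y\in X$ and $g\in G$.*

1. *There is $\epsilon_x(g)\in\{0,1\}$ with $f_xf_{x^{-1}g}\doteq z_x^{\epsilon_x(g)}f_g$. Consequently $\epsilon_x(e)=1$, and*
$$f_xA=\bigoplus_gz_x^{\epsilon_x(g)}A_g,\qquad \ell(x^{-1}g)-\ell(g)=d_x\epsilon_x(g)-1.\tag{7}$$
2. *We have $f_gf_x=cf_{gx}$, where $c$ is a scalar or an atom.*
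3. *If $z_x\doteq z_y$, then $x=y$.*

*Proof.* (1) Write $f_xf_{x^{-1}g}=cf_g$ with $c\in\mathcal N$. Then $z_xf_g\in f_xA\cap A_g=cBf_g$. So the atom $z_x$ lies in $cB$, and $c\doteq1$ or $c\doteq z_x$.

(2) We have $f_gz_x=cf_{gx}f_{x^{-1}}\in cBf_g$. So the atom $f_gz_xf_g^{-1}$ lies in $cB$.

(3) If $z_x\doteq z_y$, then
$$f_xA+f_yA=\bigoplus_g z_x^{\min(\epsilon_x(g),\epsilon_y(g))}A_g.$$
By Lemma 4.1 this right ideal has a single homogeneous generator. Its lowest degree part is $kf_x+kf_y$, so $x=y$. ∎

We can now produce the quadratic relations.

**Proposition 4.4.** *For distinct $x,y\in X$ there are elements $x*y,\ y*x\in X$ such that*
$$f_xf_{x*y}\doteq f_yf_{y*x},\tag{8}$$
$$f_x^{-1}z_yf_x\doteq z_{x*y},\tag{9}$$
$$\epsilon_{x*y}(x^{-1}g)=\epsilon_y(g)\quad\text{for all }g\in G.\tag{10}$$

*Proof.* Put $c_g=z_y^{\epsilon_y(g)}z_x^{\epsilon_x(g)}$ and $J=\bigoplus_gc_gA_g$. By Lemma 3.3, $J$ is unchanged when $x$ and $y$ are interchanged, and $J\subseteq f_xA\cap f_yA$.

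*Step 1: $J$ is a right ideal.* It is a right $B$-module, so it suffices to show $Jf_w\subseteq J$ for $w\in X$. Fix $g$, put $h=gw$, and write $f_gf_w=cf_h$. Then $A_gf_w=cA_h$, so we need $c_gc\in c_hB$.

This is clear if neither $\epsilon_x$ nor $\epsilon_y$ increases from $g$ to $h$. Suppose $\epsilon_x(g)=0$ and $\epsilon_x(h)=1$. Since $f_xA$ is a right ideal, (7) gives $cA_h\subseteq z_xA_h$, so $c\in z_xB$. Lemma 4.3(2) then forces $c\doteq z_x$. Likewise, an increase of $\epsilon_y$ forces $c\doteq z_y$.

By Lemma 4.3(3), at most one of the two exponents increases. When one does, $c$ is exactly the missing factor. So $c_gc\in c_hB$ in all cases.

*Step 2: the generator.* By Lemma 4.1, $J=aA$. Summing the second formula of (7) over $g$ gives $\sum_gd_x\epsilon_x(g)=|G|$, and similarly for $y$. Hence $\deg a=2$. So $a=f_xu$, where $u$ is $G$-homogeneous of degree one.

If $u\in B$, then $J\cap B=aA_{x^{-1}}$ begins in degree $d_x+1$. This is impossible, because $J\cap B=z_yz_xB$ begins in degree at least $d_x+2$. So $u\doteq f_{x*y}$ for a unique element $x*y\in X$. By symmetry $a\doteq f_yf_{y*x}$, which proves (8).

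*Step 3: comparing components.* Put $z=f_xz_{x*y}f_x^{-1}$ and $\eta=\epsilon_{x*y}(x^{-1}g)$. By (7), the $g$-component of $J=f_xf_{x*y}A$ is
$$f_x\,z_{x*y}^{\eta}A_{x^{-1}g}=z^{\eta}z_x^{\epsilon_x(g)}A_g.$$
It also equals $c_gA_g$. Comparing lowest degree parts gives $z^\eta\doteq z_y^{\epsilon_y(g)}$. This proves (10), and the case $g=e$ proves (9). ∎

**Proposition 4.5.** *The operation $*$ extends to a cycle set structure on $X$. The weight $\mathbf d=(d_x)$ is admissible, and the identity map of $X$ induces $W(X,\mathbf d)\cong G$.*

*Proof.* *The cycle set.* Let $w$ be the first letter of a shortest word for $x^{-1}$. By (5) and (6), the atom $f_x^{-1}z_xf_x=f_{x^{-1}}f_x$ lies in $f_wA\cap B=z_wB$. So it is proportional to $z_w$. Define $x*x=w$. Now (8) and (9) hold for all $x,y\in X$.

By (9) and Lemma 4.3(3), the map $y\mapsto x*y$ is injective, hence bijective. Also $d_{x*y}=d_y$. For any $w\in X$, conjugating $z_w$ by the two sides of (8) gives
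$$z_{(x*y)*(x*w)}\doteq z_{(y*x)*(y*w)}.$$
So $(X,*)$ is a cycle set.

By (8), to each $m\in M(X)$ we may attach the product $b_m$ of the $f_x$ along a word for $m$. It is independent of the word up to a nonzero scalar. Fix a choice for each $m$. Then
$$b_mb_{m'}\doteq b_{mm'},\qquad b_mz_yb_m^{-1}\doteq z_{\lambda_m(y)}.\tag{11}$$
Let $\gamma:M(X)\to G$ be the homomorphism sending $m$ to the $G$-degree of $b_m$. It is surjective by (5).

*Admissibility.* By (5), $z_x\doteq b_{[v]}$ for some $v$ with $\sum_yv_y=d_x$. If $v_y>0$, then (1) gives $[v]\in yM(X)$. Then $z_x\in f_yA\cap B=z_yB$, so $z_x\doteq z_y$ and $y=x$. Thus $v=d_x\delta_x$, that is, $z_x\doteq b_{\zeta_x}$.

Since $z_x$ commutes with each $z_y$ up to a scalar, (11) gives $\lambda_{\zeta_x}=\mathrm{id}$. So $\mathbf d$ is admissible. Since $\gamma(\zeta_x)=e$, the map $\gamma$ induces a surjection $W(X,\mathbf d)\to G$.

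*Injectivity.* Define $F:\mathbb N^X\to\mathbb N$ by $F(v)=\ell(\gamma([v])^{-1})$. Fix $v$, put $g=\gamma([v])^{-1}$, and write $y'=\lambda_v^{-1}(y)$ for each $y\in X$. Since $[v+\delta_y]=[v]y'$, formula (7) gives
$$F(v+\delta_y)-F(v)=d_y\,\epsilon_{y'}(g)-1.\tag{12}$$

Replace $v$ by $v+\delta_x$, where $x\ne y$. This replaces $g$ by $(x')^{-1}g$ and $y'$ by $x'*y'$. By (10), the right side of (12) does not change. So the difference in (12) depends only on $y$ and $v_y$. It follows that
$$F(v)=\sum_yF(v_y\delta_y),\qquad F(j\delta_y)\equiv-j\pmod{d_y}.$$

If $\gamma([v])=e$, then $F(v)=0$. The summands are nonnegative, so all of them vanish, and $d_y\mid v_y$ for every $y$. Hence $W(X,\mathbf d)\to G$ has trivial kernel. ∎

Write $b_mb_{m'}=\alpha(m,m')b_{mm'}$. Associativity makes $\alpha$ a $2$-cocycle. So $m\mapsto b_m$ defines an algebra homomorphism $\psi:k^\alpha M(X)\to A$ that respects both gradings.

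**Proposition 4.6.** *The map $\psi$ is injective.*

*Proof.* Let $T=k^\alpha M_e$. This is a skew polynomial ring in the $\zeta_x$, with $H_T=\prod_x(1-t^{d_x})^{-1}$. By (2), and since $A$ is a domain, it suffices to prove that $\psi|_T$ is injective.

Identify $G$ with $W(X,\mathbf d)$. For $Y\subseteq X$, let $g_Y\in G$ be the vertex $\sum_{y\in Y}\delta_y$ of the torus. In $\mathbb Z[G][t]$ put
$$P=\sum_{g\in G}t^{\ell(g)}g,\qquad K=\sum_{Y\subseteq X}(-t)^{|Y|}g_Y.$$
By (3), the coefficient of $g$ in $KP$ is
$$\sum_Y(-t)^{|Y|}t^{\ell(g_Y^{-1}g)}=\prod_x\Big(t^{\bar g_x}-t\cdot t^{(\overline{g-\delta_x})_x}\Big).$$
The factor indexed by $x$ is $0$ if $g_x\ne0$, and is $1-t^{d_x}$ if $g_x=0$. So $KP=H_T^{-1}e$. This element is central and $P$ is invertible in $\mathbb Z[G][[t]]$, so also $PK=H_T^{-1}e$.

Consider the right $A$-module $R=A/\sum_xf_xA$. By (5) and (6), it is concentrated in $G$-degree $e$ and equals $B/\sum_xz_xB$. Its minimal free resolution is finite and can be chosen to respect both gradings.

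The bigraded Hilbert series $\sum_{g,i}\dim(A_{g,i})\,t^ig$ of $A$ is $H_BP$. A free module on one generator of bidegree $(h,i)$ therefore has series $t^ih\,H_BP$. The resolution of $R$ gives
$$H_R\,e=H_B\,\chi P\qquad\text{for some }\chi\in\mathbb Z[G][t].$$
Multiply on the right by $K$ and take the coefficient of $e$. Since $g_Y\ne e$ for $Y\ne\varnothing$, we obtain
$$H_RH_T=\chi_e(t)\,H_B\qquad\text{with }\chi_e\in\mathbb Z[t].\tag{13}$$

By the graded Nakayama lemma, lifts of a homogeneous basis of $R$ generate $B$ as a left $\psi(T)$-module. So $H_B\le H_{\psi(T)}H_R$ on $(0,1)$.

Suppose $\ker\psi|_T$ contains a nonzero homogeneous element, of degree $j$. Since $T$ is a domain, $H_{\psi(T)}\le(1-t^j)H_T$. Together with (13) this gives
$$1\le(1-t^j)\chi_e(t)\qquad(0<t<1).$$
The right side tends to $0$ as $t\to1$, a contradiction. ∎

## 5. Proofs of Theorems A and B

**Proof of Theorem A.** (a)⇒(c) follows from the first paragraph of §4 and Propositions 4.5 and 4.6.

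(c)⇒(b). The Cayley digraph is $\mathbb T_{\mathbf d}$, so only the condition for $\ell(g)=2$ needs checking. In that case $A_{g,2}$ is spanned by the products $f_xf_y$ with $xy=g$, so it equals $S_{g,2}$. This space is one-dimensional by (2) and (3).

(b)⇒(a). By Lemma 2.2 we may identify $G$ with some $W(X,\mathbf d)$. Let $f_x$ span $A_{x,1}$. For $x\ne y$, the element $x(x*y)=y(y*x)$ of $G$ has length two, so $f_xf_{x*y}\doteq f_yf_{y*x}$. Each $m\in M(X)$ therefore determines a nonzero product $b_m$ of the $f_x$, up to a scalar.

Since $f_xU=Uf_x$, we have
$$A=\sum_{m,j}b_mU^j=\sum_{m,j}U^jb_m.$$
By (2), it follows that $A_g=b_{[\bar g]}B=Bb_{[\bar g]}$. Lemma 3.2 now shows that $B$ is AS regular.

Finally, suppose the three conditions hold. Then $S_e\cong k^\alpha M_e$ is a skew polynomial ring on generators of degrees $d_x$. The elements $b_{[\bar g]}$ form a basis both of $S$ over $S_e$ and of $A$ over $A_e$. This gives the tensor product decomposition and the Hilbert series formula. ∎

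For Theorem B we remove the domain hypothesis. We use the following theorem of Zhang [Zh]. A connected graded noetherian algebra of finite global dimension is a domain, provided each of its nonsimple graded prime factor rings contains a nonzero homogeneous normal element of positive degree. This applies in particular if the algebra is generated by homogeneous normal elements.

**Lemma 5.1.** *Under the hypotheses of Theorem B, if $B=A_e$ is AS regular, then $A$ is a domain.*

*Proof.* By Lemma 3.1, each $A_g$ is $B$-free on both sides. By Hilbert series it has the same rank $r_g\ge0$ on each side.

For a finitely generated graded $B$-module $N$, put $\operatorname{rk}N=\lim_{t\to1^-}H_N/H_B$. If $N$ is an $A$-module, then $\operatorname{rk}N$ is an integer multiple of $r=\operatorname{rk}A$. So each graded right ideal of $A$ has rank $0$ or $r$. This implies:

> (†) If $a\neq0$ is homogeneous and $aB$ is $B$-free, then $aA$ has rank $r$, and the right annihilator of $a$ in $A$ has rank $0$.

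Apply (†) to a homogeneous basis element $a$ of some $A_g\neq0$. For each $h$, left multiplication $a:A_h\to A_{gh}$ has kernel and cokernel of rank $0$. So $r_{gh}=r_h$. By faithfulness, every $r_g$ equals $r_e=1$. Thus $A_g=f_gB=Bf_g$ is free of rank one on each side; take $f_e=1$.

Write $f_gf_x=c(g,x)f_{gx}$ for $g\in G$ and $x\in X$. Each $c(g,x)$ is a homogeneous normal element of $B$. Since $U=0$, the algebra $B$ is spanned by words in the $f_x$ of $G$-degree $e$. Multiplying such a word out from the left expresses it as a product of elements $c(g,x)$. So these elements generate $B$, and $B$ is a domain by Zhang's theorem.

Since $A$ is $B$-free, (†) now applies to every nonzero homogeneous $a\in A$. Hence every nonzero graded right ideal has rank $r$, and the right annihilator of every such $a$ is zero. So $A$ is a domain. ∎

**Proof of Theorem B.** Suppose $A_e$ is AS regular. Then (H) holds by Lemma 5.1, so Theorem A(c) holds. Since $U=0$, we have $A=S\cong k^\alpha M(X)$. The converse follows from (GV) and the implication (c)⇒(a).

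The algebra $k^\alpha M(X)$ is presented by the generators $f_x$ and the relations
$$f_xf_{x*y}=q_{xy}\,f_yf_{y*x},\qquad q_{xy}=\frac{\alpha(x,x*y)}{\alpha(y,y*x)},$$
one for each two-element subset $\{x,y\}\subseteq X$. Indeed, these relations make any two words representing the same element of $M(X)$ proportional. The remaining claims follow from (GV) and Theorem A. ∎

**Remark 5.2.** I do not prove the conjecture for non-noetherian AS regular algebras, of which no example is known. However, [BR, §5] works with the conclusion $A_g=f_gA_e=A_ef_g$ of [KKZ2, Theorem 3.5], for a domain $A$. When $A_{e,1}=0$, that conclusion already forces $A$ to be noetherian. As in the proof of Lemma 5.1, $A_e$ is then generated by finitely many homogeneous normal elements. It is therefore noetherian by induction using [ATV1, Lemma 8.2], and $A$ is a finite module over it.

## 6. The groups

**Proof of Theorem C(1).** By Theorem A, every dual reflection group is some $W(X,\mathbf d)$. Put $n=|X|$. We show that $n\le\operatorname{gldim}A$; this is clear for $n\le1$.

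Let $\mathcal R\subseteq A_1^{\otimes2}$ be the space of quadratic relations of $A$. The bar complex gives
$$\operatorname{Tor}^A_n(k,k)_n=\bigcap_{i=0}^{n-2}A_1^{\otimes i}\otimes\mathcal R\otimes A_1^{\otimes(n-2-i)}.$$
This contains the corresponding space for the subalgebra $S$. The latter is nonzero, because $S$ is Koszul of global dimension $n$. So $n\le\operatorname{gldim}A$.

Conversely, let $X$ be a cycle set of size $n\le D$ with admissible weight $\mathbf d$. Grade the polynomial extension $kM(X)[t_1,\dots,t_{D-n}]$ by $W(X,\mathbf d)$, giving each $t_i$ the group degree $e$. This algebra has global dimension $D$ and satisfies (H) and (c). So $W(X,\mathbf d)$ is a dual reflection group for it.

The group $W(X,\mathbf d)$ acts simply transitively on $\mathbb T_{\mathbf d}$ by left multiplication. Conversely, a simply transitive action of $G$ on a directed torus identifies that torus with a Cayley digraph of $G$, and Lemma 2.2 applies. ∎

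**Proof of Theorem C(2).** For solvability we use the Hall subgroup argument of [ESS]. For any set $\pi$ of primes, the $\pi$-primary part of the abelian group $\mathbb T_{\mathbf d}$ is stable under all $\lambda_v$. It is therefore closed under $\circ$, and so is a Hall $\pi$-subgroup of $W(X,\mathbf d)$. By Hall's theorem, $W(X,\mathbf d)$ is solvable.

Conversely, suppose $H$ acts simply transitively on a directed torus $\mathbb T$. Then $H\wr\mathbb Z/p$ acts simply transitively on $\mathbb T^p\times\mathbb Z/p$. Here the base group acts on $\mathbb T^p$, while the generator of $\mathbb Z/p$ permutes the copies of $\mathbb T$ cyclically and adds $1$ to the last coordinate.

A nontrivial finite solvable group has a normal subgroup $N$ of prime index $p$. It embeds in $N\wr\mathbb Z/p$ by the Kaloujnine–Krasner theorem. Induction on the order finishes the proof. ∎

**Proof of Theorem C(3).** The dihedral group of order $8$ is $\mathbb Z/2\wr\mathbb Z/2$, so it occurs. Suppose now that $G=W(X,\mathbf d)$ is dihedral of order $2m\ge6$. If exactly one $x\in X$ has a given weight $d_x$, then every $\lambda_v$ fixes $x$. In that case $v\mapsto v_x$ is a homomorphism from $G$ onto $\mathbb Z/d_x$, which forces $d_x=2$.

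Fix a prime $p$ dividing $|G|$. For $a\ge1$, let $n_a$ be the number of $x$ such that $p^a$ exactly divides $d_x$. The $p$-primary part of $\mathbb T_{\mathbf d}$ is a Sylow subgroup of $G$, of order $p^N$ with $N=\sum_a an_a$. The map $v\mapsto(v,\lambda_v)$ embeds it in $\prod_a(\mathbb Z/p^a)\wr\operatorname{Sym}(n_a)$. So if it has an element of order $p^s$, then
$$s\le a+\lfloor\log_pn_a\rfloor\quad\text{for some }a\text{ with }n_a>0.\tag{14}$$

If $p$ is odd, the Sylow subgroup is cyclic and we can take $s=N$. Since $\lfloor\log_pn\rfloor<n-1$ for $n\ge2$, exactly one $d_x$ is divisible by $p$. This contradicts the first paragraph. Hence $|G|=2^N$.

Suppose $N\ge4$, and apply (14) with $s=N-1$. The case $n_a=1$ gives $a\geq3$, which again contradicts the first paragraph. For $n_a\ge2$, the inequalities
$$\max(4,an_a)\le N\le 1+a+\lfloor\log_2n_a\rfloor$$
leave only $\mathbf d=(4,4)$ and $\mathbf d=(2,2,2,2)$. In both cases the underlying undirected graph of the torus is the $4$-cube. So the dihedral group of order $16$ acts simply transitively on $\{\pm1\}^4$ by signed permutation matrices.

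An element of order $8$ among these matrices is a negative $4$-cycle. After conjugation it is multiplication by a primitive eighth root of unity $\omega$ on $\mathbb Z[\omega]$, in the basis $1,\omega,\omega^2,\omega^3$. The signed permutations that invert it are the eight maps $u\mapsto\omega^j u^{c}$, where $u^c$ is the complex conjugate of $u$. All eight must therefore lie in $G$.

The map with $j=3$ fixes the vertex $1+\omega+\omega^2+\omega^3$. This contradicts simple transitivity. So $N=3$ and $m=4$. ∎

**Low dimensions.** Up to isomorphism there are $1,2,5,23$ cycle sets of sizes $1,2,3,4$ [ESS]. In each size, the trivial one, $x*y=y$, gives abelian groups.

The nontrivial cycle set of size two gives Crawford's groups $\Gamma_n$, with $\mathbf d=(2n,2n)$. The four nontrivial cycle sets of size three give the four families of [BR, Theorem 1.2]:

| Group | Weight $\mathbf d$ |
|---|---|
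| $\Gamma_n\times\mathbb Z_m$ | $(2n,2n,m)$ |
| $\Gamma_n\rtimes\mathbb Z_{2m}$ | $(2n,2n,2m)$ |
| $(\mathbb Z_n\times\mathbb Z_n)\rtimes\mathbb Z_{2m}$ | $(n,n,2m)$ |
| $\Delta_n$ | $(3n,3n,3n)$ |

By Theorem C(1), the nonabelian dual reflection groups in dimension four are exactly the nonabelian members of these five families and of the $22$ families attached to the nontrivial cycle sets of size four. No classification of four-dimensional AS regular algebras is needed.
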